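\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Nil}{\operatorname{Nil}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\proofstep}[1]{\par\medskip\noindent\textbf{#1}\par\nobreak\smallskip}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A monotone eigenvalue on torus bundles]{A monotone eigenvalue for Ricci flow on torus bundles}
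\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lott recently found the long-time limits of all immortal Ricci flows on closed
three-manifolds of type \(\RR^3\), \(\Nil\), or \(\Sol\). In particular, such a
flow on the \(3\)-torus converges exponentially fast to a flat metric. We give
a short proof of his theorem. The essential point, that the diameter is
\(O(\sqrt t)\), follows from two monotone quantities. One is the least area of
a homologically nontrivial surface. The other is built from Perelman's
\(\lambda\)-functional, with an added potential that measures the lengths of
short loops.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result and setting}

A Ricci flow is \emph{immortal} if it is smooth for all \(t\in[0,\infty)\).
By the work of Perelman and Bamler \cite{Bamler}, a three-dimensional Ricci
flow with suitably performed surgeries has only finitely many of them. Its
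behavior at large times is therefore a question about immortal flows. For
three of Thurston's geometries, Lott answered this question in
\cite[Theorem~1.1]{Lott26}. Our purpose is to give a simpler proof of his
result.

\begin{theorem}[Main theorem]\label{thm:main}
Let \(g(t)\) be an immortal Ricci flow on a closed connected three-manifold
\(M\) of Thurston type \(\RR^3\), \(\Nil\), or \(\Sol\), and let
\(\widetilde m\) be any point of the universal cover \(\widetilde M\). As
\(s\to\infty\), the flows
\((\widetilde M,\widetilde m,s^{-1}\widetilde g(s\tau))\), \(\tau>0\), have a
pointed Cheeger--Hamilton limit \((\RR^3,0,g_\infty(\tau))\), which is a
homogeneous expanding soliton. More precisely:
\begin{enumerate}
\item In type \(\RR^3\), the metrics \(g(t)\) converge to a flat metric on
\(M\), exponentially fast in every \(C^m\)-norm. The spaces
\((M,t^{-1}g(t))\) Gromov--Hausdorff converge to a point, and
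\[
 g_\infty(\tau)=dx^2+dy^2+dz^2.
\]
\item In type \(\Nil\), the spaces \((M,t^{-1}g(t))\) Gromov--Hausdorff
converge to a point, and
\[
 g_\infty(\tau)=\frac1{3\tau^{1/3}}
 \Bigl(dx+\frac12y\,dz-\frac12z\,dy\Bigr)^2+\tau^{1/3}(dy^2+dz^2).
\]
\item In type \(\Sol\), the spaces \((M,t^{-1}g(t))\) Gromov--Hausdorff
converge to a circle or a compact interval, of positive length, and
\[
 g_\infty(\tau)=e^{-2z}dx^2+e^{2z}dy^2+4\tau\,dz^2.
\]
\end{enumerate}
\end{theorem}

\subsection{Previous work and the role of the diameter}

Lott \cite{Lott10} identified the blowdown limits under two assumptions: the
curvature is \(O(t^{-1})\), and
\begin{equation}\label{eq:goal}
 \diam(M,g(t))=O(\sqrt t).
\end{equation}
Bamler \cite{Bamler,BamlerD} proved that the first assumption always holds.
He also showed that if \eqref{eq:goal} fails for one of our manifolds then, on
a finite cover, each late time slice is close to a locally
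\(\TT^2\)-invariant metric on a torus bundle with small fibers. Flows that are
exactly invariant had been analyzed by Lott and \v Se\v sum \cite{LottSesum}.
Bamler's approximation comes with no rate, however, and its fibration may vary
with time. This left \eqref{eq:goal} open.

The proof of \eqref{eq:goal} in \cite{Lott26}, the only earlier one that we
know, compares \(g\) with a new invariant Ricci flow on each interval
\([T,100T]\). Parabolic Schauder estimates in Ricci--DeTurck gauge, uniform
under collapse, show that the non-invariant part contracts from one interval
to the next. Further arguments match the fibrations at different times, restore
regularity at each restart, and sum the resulting errors in the estimates of
\cite{LottSesum}.

We also start from \cite{Bamler} and \cite{Lott10}, and we also obtain the
exponential rate from the stability theorem of Guenther, Isenberg and Knopf
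\cite{GIK}. The comparison and iteration scheme is replaced by one
differential inequality, which is checked on a single time slice. Thus we need
no comparison flow, no gauge, and no relation between the fibrations at
different times.

\subsection{The eigenvalue argument}

Let \(V(t)\) be the volume and let \(a(t)\) be the least area of a
homologically nontrivial surface. The length of a torus bundle with small
fibers is at most about \(V/a\). An observation of Hamilton
\cite[Section~12]{Hamilton} shows that \(a\) is nondecreasing, so the task is
to show that \(V\) grows no faster than \(\sqrt t\). Now \(V'/V\leq-\lambda\),
where \(\lambda\) is the lowest eigenvalue of \(-4\Delta+R\). We therefore want
\(\lambda\geq-\frac1{2t}\), up to an integrable error. Equality holds on the
Sol soliton.

Write the normalized ground state as \(e^{-f/2}\), and let \(\nu\) be the unit
normal to the fibers. We complete the square in Perelman's formula for
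\(\lambda'\) in the direction \(\nu\) only, using the tensor
\[
 S=t(\Ric+\nabla^2f)+\tfrac12\nu\otimes\nu .
\]
The remainder is controlled by the Gauss--Bonnet theorem on the fibers. If the
fiber through a point has size \(\rho=\delta\sqrt t\), the outcome is
\[
 \frac d{dt}\Bigl(t^2\lambda+\frac t2\Bigr)
 \geq\int_M\bigl(2|S|^2-C\delta^5\bigr)e^{-f}\,dV .
\]
Since \(\delta\) tends to zero at an unknown rate, this is not yet enough. The
remedy is to subtract \(t^{-3}\rho^4\) from the potential. Where \(S\) is
small, the fibers hardly change size, and the new term adds about \(\delta^4\)
to the integrand. This dominates the error \(C\delta^5\). Where \(S\) is not
small, the square dominates all the other terms. The modified quantity is then
exactly monotone.

The added potential appears to be new, but the framework is not. The
variational formulas are Perelman's \cite[Sections~1--2]{Perelman}. Completing
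the square as above is modeled on the expander entropy of Feldman, Ilmanen and
Ni \cite{FIN}, and on its version for invariant flows in
\cite[Section~4]{Lott10}. The combination of the Gauss equation with
Gauss--Bonnet is familiar from Schoen--Yau \cite{SchoenYau} and Stern
\cite{Stern}. The strategy of dividing a volume bound by a monotone systole was
used for warped products in \cite[Section~2.5]{LottSesum}. Two elementary steps
follow \cite{Lott26} and are reproved here. They are the control of the fibers
through the Riccati equation \cite[Lemma~4.3]{Lott26}, and the passage of a
circle limit to a finite quotient \cite[Lemma~9.1]{Lott26}.

\subsection{Organization and conventions}

Section~\ref{sec:inputs} lists the results that we quote.
Section~\ref{sec:slice} studies a single collapsed time slice.
Section~\ref{sec:eigenvalue} proves the monotonicity formula, and
Section~\ref{sec:diameter} deduces \eqref{eq:goal}.
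Section~\ref{sec:limits} treats the flat limit and the circle limit, and
Section~\ref{sec:main} finishes the proof of Theorem~\ref{thm:main}.

In Sections~\ref{sec:inputs}--\ref{sec:limits}, \(g(t)\) is an immortal Ricci
flow on \(M=\Gamma\backslash G\), where \(\Gamma\) is a cocompact lattice in
one of the Lie groups \(G=\RR^3,\Nil,\Sol\). Such an \(M\) is a torus bundle
over a circle, and is orientable and aspherical. Constants \(C\) may depend on
the flow, but not on the time or the point. We identify vectors with
one-forms. We use the fact that a continuous function \(\varphi\) on an
interval is nondecreasing if its lower left derivative
\[
 D_-\varphi(t)=\liminf_{\tau\uparrow t}
 \frac{\varphi(t)-\varphi(\tau)}{t-\tau}
\]
is everywhere nonnegative. The corresponding upper limit is written \(D^-\).

\section{Inputs from earlier work}\label{sec:inputs}

This section records the three long-time results on which the proof rests. We
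first give a name to Bamler's approximation.

\begin{definition}[Torus models]
The flow \emph{has torus models} if there is a function \(\eps(t)\to0\) and,
for each large \(t\), a fibration \(M\to S^1\) by two-tori and a metric
\(h_t\) on \(M\), with the following properties.
\begin{enumerate}
\item Each fiber has a neighborhood with a free \(h_t\)-isometric
\(\TT^2\)-action whose orbits are fibers.
\item With respect to \(t^{-1}g(t)\), the tensor \(h_t-t^{-1}g(t)\) has
\(C^7\)-norm at most \(\eps(t)\), and each fiber has diameter at most
\(\eps(t)\) as a subset of \(M\).
\end{enumerate}
\end{definition}

The next statement is contained in
\cite[Corollary~1.2 and Theorem~1.4(b)--(d)]{Bamler}, proved in
\cite{BamlerD}. The normalization of \(g(0)\) assumed there is achieved by a
parabolic rescaling.

\begin{proposition}[Bamler's curvature bound and alternatives]\label{prop:bamler}
We have \(|\Rm|\leq C/t\). Moreover:
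\begin{enumerate}
\item If \eqref{eq:goal} fails, or if \(G=\Sol\), then the flow has torus
models.
\item If \eqref{eq:goal} holds and \(G=\RR^3\), then \(g(t)\) converges to a
flat metric.
\end{enumerate}
\end{proposition}

By Shi's estimates \cite{Shi}, the curvature bound implies
\begin{equation}\label{eq:shi}
 |\nabla^k\Rm|\leq C_k\,t^{-1-k/2},\qquad k\geq0 .
\end{equation}
From \cite[Theorem~1.2]{Lott10} we take the following.

\begin{proposition}[Blowdowns under a diameter bound]\label{prop:blowdown}
Suppose that \(|\Rm|=O(t^{-1})\) and that \eqref{eq:goal} holds. Then the
lifted blowdown flows converge to the soliton listed for \(G\) in
Theorem~\ref{thm:main}. If \(G\) is \(\RR^3\) or \(\Nil\), then
\((M,t^{-1}g(t))\) converges to a point.
\end{proposition}

The last input is \cite[Theorem~3.7]{GIK}.

\begin{proposition}[Stability of flat tori]\label{prop:gik}
If a smooth metric on a torus is sufficiently \(C^3\)-close to a given flat
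metric, then its Ricci flow converges exponentially fast to a flat metric. In
particular, its curvature decays exponentially.
\end{proposition}

\section{The geometry of a collapsed time slice}\label{sec:slice}

We now introduce a function \(\rho\) that measures the size of the fibers. Its
definition does not involve a fibration, so it can be differentiated in time.
The first subsection recalls the form of an invariant metric, the second
defines \(\rho\), and the third estimates the fibers in terms of it.

\subsection{Invariant metrics}\label{subsec:invariant}

Let \(h=h_t\) be a torus model. Its fibration is a Riemannian submersion onto
a circle. Let \(L=L(t)\) be the length of this circle, and let \(r\) be
arclength on it. Any point can be joined to any fiber by a normal geodesic of
\(h\)-length at most \(L/2\). Hence, for large \(t\),
\begin{equation}\label{eq:diam-L}
 t^{-1/2}\diam(M,g(t))\leq L(t)+\eps(t).
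\end{equation}

The normal geodesics identify the infinite cyclic cover of \(M\) with
\(\RR\times\TT^2\). There \(h=dr^2+q_r\), where each \(q_r\) is a
translation-invariant metric on \(\TT^2\). Choose invariant orthonormal fields
\(e_1,e_2\), tangent to the fibers and parallel along the \(r\)-lines. There is
a symmetric matrix \(A(r)\) such that
\begin{equation}\label{eq:frame}
 \nabla^h_{e_i}\partial_r=\sum_jA_{ij}e_j,\qquad
 \nabla^h_{e_i}e_j=-A_{ij}\partial_r .
\end{equation}
The frame components \(X(r)\) of a constant vector field on \(\TT^2\) satisfy
\(X'=AX\).

Suppose that \(|\sec_h|\leq k^2\). For a fixed unit vector \(v\in\RR^2\), the
Riccati equation shows that \(y=\langle Av,v\rangle\) satisfies
\(y'\leq k^2-y^2\). If \(|y|>k\) somewhere, then \(y\) blows up at a finite
value of \(r\), in one direction or the other. This is impossible, so
\(|y|\leq k\). The models have uniformly bounded curvature, and therefore
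\begin{equation}\label{eq:A}
 |A|\leq C .
\end{equation}
In particular, \(q_r\leq Cq_{r'}\) whenever \(|r-r'|\leq1\).

\subsection{The loop scale}

\begin{definition}[Loop scale]
Let \(\rho(x,t)\) be the least total \(g(t)\)-length of two loops based at
\(x\) that generate a noncyclic subgroup of \(\pi_1(M,x)\).
\end{definition}

Only finitely many homotopy classes contain loops of length below a given
bound. So the minimum is attained by two noncontractible geodesic loops, which
we call a \emph{minimizing pair}. Moving the basepoint along a path shows that
\(\rho(\cdot,t)\) is \(4\)-Lipschitz. Also \(\log\rho\) is locally Lipschitz
in \(t\), uniformly in \(x\), since this holds uniformly for the logarithms of
the lengths of all curves.

For a function \(f\), write \(\Ric_f=\Ric+\nabla^2f\). Integrals along loops
are taken with respect to arclength, and \(\dot\gamma\) is the unit tangent.

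\begin{lemma}[Variation of the loop scale]\label{lem:loop}
Fix \(t>0\) and \(f\in C^2(M)\). If \(\rho(\cdot,t)\) is differentiable at
\(x\), then some minimizing pair \(\gamma_1,\gamma_2\) at \((x,t)\) satisfies
\[
 \bigl(D^-\rho-\langle\nabla f,\nabla\rho\rangle\bigr)(x,t)
 \leq-\sum_i\int_{\gamma_i}\Ric_f(\dot\gamma_i,\dot\gamma_i).
\]
\end{lemma}

\begin{proof}
Choose times \(\tau_j\uparrow t\) that realize \(D^-\rho(x,t)\), and a
minimizing pair at each \((x,\tau_j)\). These are geodesic loops of bounded
length. A subsequence therefore converges in \(C^1\) to a pair
\(\gamma_1,\gamma_2\), which is minimizing at \((x,t)\). The \(j\)th pair is a
competitor at time \(t\), so \(\rho(x,t)-\rho(x,\tau_j)\) is at most the change
in its length from time \(\tau_j\) to time \(t\). Dividing by \(t-\tau_j\) and
passing to the limit gives
\[
 D^-\rho(x,t)\leq-\sum_i\int_{\gamma_i}\Ric(\dot\gamma_i,\dot\gamma_i).
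\]
Next deform the \(\gamma_i\) by moving their basepoint. Their total length
bounds \(\rho(\cdot,t)\) from above, with equality at \(x\). The first
variation formula then gives
\(\nabla\rho(x)=\sum_i(\dot\gamma_i(\mathrm{end})-\dot\gamma_i(\mathrm{start}))\).
As the \(\gamma_i\) are geodesics,
\[
 \langle\nabla f,\nabla\rho\rangle(x)
 =\sum_i\int_{\gamma_i}\nabla^2f(\dot\gamma_i,\dot\gamma_i).
\]
Subtracting proves the lemma.
\end{proof}

\subsection{Estimates for the fibers}

Call a time \(t\) \emph{long} if \(\diam(M,g(t))\geq\sqrt t\).

\begin{lemma}[Fiber estimates]\label{lem:fiber}
Suppose that the flow has torus models, and let \(t\) be a sufficiently large
long time. With respect to \(g=t^{-1}g(t)\), let \(\rho\) be the loop scale,
\(\nu=\nabla r/|\nabla r|\) the unit normal to the fibers, and \(K\) their
Gauss curvature. Then:
\begin{enumerate}
\item \(\rho\leq C\eps(t)\) and \(|\nabla\nu|\leq C\).
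\item \(|\langle\dot\gamma,\nu\rangle|\leq C\rho(x)\) along each loop
\(\gamma\) of a minimizing pair at \(x\).
\item \(|K|+|\nabla_\nu\nu|^2\leq C\rho^5\) at every point.
\end{enumerate}
\end{lemma}

\begin{proof}
Put \(h=h_t\) and \(\eps=\eps(t)\). We have \(|dr|_h=1\), and the
\(h\)-Hessian of \(r\) is given by \(A\). By \eqref{eq:A} and the closeness of
\(g\) to \(h\),
\begin{equation}\label{eq:r}
 \tfrac12\leq|\nabla r|\leq2,\qquad|\nabla^2r|\leq C .
\end{equation}
This bounds \(\nabla\nu\). Since \(t\) is long, \eqref{eq:diam-L} gives
\(L>\frac12\). Let \(F\) be the fiber through a point \(x\), and let \(d\) be
its intrinsic diameter in the flat metric induced by \(h\).

\proofstep{Step 1. Compare \(\rho(x)\) with \(d\).}

A path of \(h\)-length \(\ell\leq\frac12\) with endpoints on \(F\) cannot wind
around the base. Its lift to \(\RR\times\TT^2\) thus has both endpoints on one
fiber. Projecting along the \(r\)-lines homotopes it, with endpoints fixed, to
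a path in \(F\). By \eqref{eq:A}, the new path has length at most \(C\ell\). It
follows that \(d\leq C\eps\).

The group \(\pi_1(F,x)\cong\ZZ^2\) injects into \(\pi_1(M,x)\), and it is
generated by loops of \(h\)-length at most \(2d\). Two of these are linearly
independent. Hence \(\rho(x)\leq Cd\leq C\eps\), which proves (1).

In particular, a minimizing pair at \(x\) is short enough to be projected into
\(F\). This yields two independent vectors, of length at most \(C\rho(x)\), in
the lattice of the flat torus \(F\). The parallelogram that they span maps onto
\(F\), so
\begin{equation}\label{eq:d-rho}
 d\leq C\rho(x).
\end{equation}

\proofstep{Step 2. Show that minimizing loops are almost tangent to the fibers.}

Along such a loop \(\gamma\), a lift of \(r\) returns to its initial value.
Thus \((r\circ\gamma)'\) vanishes somewhere. Since \(\gamma\) is a geodesic,
\eqref{eq:r} gives \(|(r\circ\gamma)''|\leq C\). Its length is at most
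\(\rho(x)\), and (2) follows.

\proofstep{Step 3. Gain powers of \(d\).}

On \(F\), the fields \(e_1,e_2\) are coordinate fields of local Euclidean
coordinates. By \eqref{eq:frame}, the \(e_i\)-derivative of a frame component
of a tensor is a component of its \(h\)-covariant derivative, plus terms linear
in \(A\). The matrix \(A\) is bounded and is constant on \(F\). The
\(C^7\)-closeness of \(g\) to \(h\) therefore bounds the derivatives along
\(F\) of the frame components of \(g\), through order seven. Consequently \(K\)
and \(\log|\nabla r|\) have bounded derivatives along \(F\) through order five.

Let \(\varphi\) be either of these two functions, and let \(m_j\) be the
largest value of \(|e_{i_1}\cdots e_{i_j}\varphi|\) on \(F\), over all choices
of indices. For \(j\geq1\), each such derivative has mean zero on the flat
torus, so it vanishes somewhere. Hence
\[
 m_j\leq Cd\,m_{j+1}.
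\]
When \(\varphi=K\) this also holds for \(j=0\), because \(K\) vanishes
somewhere on \(F\) by the Gauss--Bonnet theorem. Since \(m_5\leq C\), we obtain
\(|K|\leq Cd^5\). The vector \(\nabla_\nu\nu\) is the tangential part of
\(\nabla\log|\nabla r|\), so in the same way \(|\nabla_\nu\nu|\leq Cd^4\).
Now (3) follows from \eqref{eq:d-rho}.
\end{proof}

\section{The monotone eigenvalue}\label{sec:eigenvalue}

This section contains the main estimate. We first prove an integral inequality
for the trace of \(\Ric_f\) along a foliation. We then combine it with the two
preceding lemmas.

\subsection{The tangential trace}

For a surface in a three-manifold, with unit normal \(\nu\), second fundamental
form \(\II\), mean curvature \(H=\Tr\II\) and Gauss curvature \(K\), the Gauss
equation reads
\begin{equation}\label{eq:gauss}
 R-\Ric(\nu,\nu)=2K+\Ric(\nu,\nu)+|\II|^2-H^2 .
\end{equation}

\begin{lemma}[Tangential trace inequality]\label{lem:trace}
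Let \(\nu\) be a unit normal field to a smooth foliation of a closed Riemannian
three-manifold by surfaces. For any \(f\in C^2\), with \(d\mu=e^{-f}dV\),
\[
 \int\bigl(\Tr\Ric_f-\Ric_f(\nu,\nu)\bigr)\,d\mu
 \geq\int\bigl(2K-|\nabla_\nu\nu|^2\bigr)\,d\mu .
\]
\end{lemma}

\begin{proof}
Put \(\kappa=\nabla_\nu\nu\), \(H=\Div\nu\) and \(Y=\nabla f-(\nu f)\nu\).
Commuting derivatives gives \(\Div\kappa=\nu H+|\II|^2+\Ric(\nu,\nu)\). So
\eqref{eq:gauss} becomes
\[
 R-\Ric(\nu,\nu)=2K+\Div(\kappa-H\nu).
\]
Expanding \(\Div Y\) gives
\[
 \Delta f-\nabla^2f(\nu,\nu)=\Div Y+\langle\kappa,Y\rangle+H\,\nu f .
\]
Add these identities and use
\(\int\Div Z\,d\mu=\int\langle Z,\nabla f\rangle\,d\mu\). The terms containing
\(H\) cancel, and the left side in the lemma equals
\[
 \int\bigl(2K+2\langle\kappa,Y\rangle+|Y|^2\bigr)\,d\mu
 =\int\bigl(2K-|\kappa|^2+|Y+\kappa|^2\bigr)\,d\mu.\qedhere
\]
\end{proof}

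\subsection{Monotonicity}

Let \(\lambda_*(t)\) be the lowest eigenvalue of \(-4\Delta+R-t^{-3}\rho^4\) on
\((M,g(t))\). Equivalently,
\begin{equation}\label{eq:lambda}
 \lambda_*(t)=\min\left\{\int_M\Bigl(R+|\nabla f|^2-\frac{\rho^4}{t^3}\Bigr)
 e^{-f}dV\ :\ \int_Me^{-f}dV=1\right\}.
\end{equation}
This is a continuous function of \(t\). Put
\[
 \Phi(t)=t^2\lambda_*(t)+\frac t2 .
\]

\begin{proposition}[Monotonicity at long times]\label{prop:monotone}
Suppose that the flow has torus models. Then there is a \(T\) such that
\(\Phi\) is nondecreasing on every interval of long times in \([T,\infty)\).
\end{proposition}

\begin{proof}
We show that \(D_-\Phi(t)\geq0\) at each sufficiently large long time \(t\).
For the rescaled flow \(t^{-1}g(t\tau)\), the corresponding function is
\(t^{-1}\Phi(t\tau)\). We may therefore work with this flow at \(\tau=1\),
where \eqref{eq:shi} and Lemma~\ref{lem:fiber} apply with constants
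independent of \(t\).

\proofstep{Step 1. Estimate the minimizer.}

Let \(f\) attain the minimum in \eqref{eq:lambda} at time \(1\), and put
\[
 d\mu=e^{-f}dV,\qquad S=\Ric_f+\tfrac12\nu\otimes\nu .
\]
The ground state \(u=e^{-f/2}\) satisfies
\(4\Delta u=(R-\rho^4-\lambda_*)u\), or equivalently
\begin{equation}\label{eq:EL}
 R+2\Delta f-|\nabla f|^2=\lambda_*+\rho^4 .
\end{equation}
Since \(|\lambda_*|\leq\sup|R-\rho^4|\), the coefficient
\(R-\rho^4-\lambda_*\) is uniformly bounded and uniformly Lipschitz. In
particular, \(f\in C^{2,1/2}\cap W^{3,2}\).

For any \(x\), pull the equation back by \(\exp_x\) to a ball of small fixed
radius in \(T_xM\). By \eqref{eq:shi}, the pulled-back metric is uniformly
controlled in every \(C^k\)-norm. Apply the elliptic Harnack inequality and the
interior Schauder estimate \cite[Theorems~8.20 and~6.2]{GT} to \(u/u(x)\). They
bound \(f-f(x)\) uniformly in \(C^{2,1/2}\) on a smaller ball. As
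\(\nabla\Ric\) and \(\nabla\nu\) are bounded and \(\rho\) is small, we conclude
that
\begin{equation}\label{eq:holder}
 |S|(y)\leq|S|(x)+C\rho(x)^{1/2}\qquad\text{if }d(x,y)\leq\rho(x).
\end{equation}

\proofstep{Step 2. Differentiate with the measure held fixed.}

Define \(f_\tau\) by \(e^{-f_\tau}dV_{g(\tau)}=d\mu\), and let
\[
 \mathcal F(\tau)=\int\bigl(R_{g(\tau)}+|\nabla f_\tau|_{g(\tau)}^2\bigr)\,d\mu .
\]
Integration by parts and Perelman's first variation formula
\cite[Section~1.1]{Perelman}, which extends to \(f\in C^2\) by approximation,
give
\[
 \mathcal F(1)=\int\Tr\Ric_f\,d\mu,\qquad
 \mathcal F'(1)=2\int\langle\Ric,\Ric_f\rangle\,d\mu .
\]
By the contracted Bianchi identity and \eqref{eq:EL},
\[
 2\Div(e^{-f}\Ric_f)=e^{-f}\nabla\bigl(R+2\Delta f-|\nabla f|^2\bigr)
 =4e^{-f}\rho^3\nabla\rho
\]
almost everywhere. Writing \(\Ric=\Ric_f-\nabla^2f\) and integrating by parts,
we get
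\[
 \mathcal F'(1)=\int\bigl(2|\Ric_f|^2
 +4\rho^3\langle\nabla f,\nabla\rho\rangle\bigr)\,d\mu .
\]

Using \(f_\tau\) as a competitor in \eqref{eq:lambda} shows that
\[
 \Phi(\tau)\leq\tau^2\mathcal F(\tau)+\frac\tau2
 -\frac1\tau\int\rho(\cdot,\tau)^4\,d\mu,
\]
with equality at \(\tau=1\). The time difference quotients of \(\rho\) are
bounded, so Fatou's lemma yields
\begin{equation}\label{eq:derivative}
\begin{split}
 D_-\Phi(1)\geq{}&\int\Bigl(2|\Ric_f|^2+2\Tr\Ric_f+\frac12\Bigr)\,d\mu\\
 &+\int\Bigl(\rho^4-4\rho^3
 \bigl(D^-\rho-\langle\nabla f,\nabla\rho\rangle\bigr)\Bigr)\,d\mu .
\end{split}
\end{equation}

\proofstep{Step 3. Absorb the errors.}

The first integrand in \eqref{eq:derivative} equals
\[
 2|S|^2+2\bigl(\Tr\Ric_f-\Ric_f(\nu,\nu)\bigr).
\]
By Lemmas~\ref{lem:trace} and~\ref{lem:fiber}(3), its integral is at least
\(\int(2|S|^2-C\rho^5)\,d\mu\).

Along a loop of a minimizing pair at \(x\), Lemma~\ref{lem:fiber}(2) and
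\eqref{eq:holder} give
\[
 -\Ric_f(\dot\gamma,\dot\gamma)
 =-S(\dot\gamma,\dot\gamma)+\tfrac12\langle\dot\gamma,\nu\rangle^2
 \leq|S|(x)+C\rho(x)^{1/2}.
\]
The pair has total length \(\rho(x)\). By Lemma~\ref{lem:loop} and
Rademacher's theorem,
\[
 D^-\rho-\langle\nabla f,\nabla\rho\rangle\leq\rho|S|+C\rho^{3/2}
\]
almost everywhere. Substituting into \eqref{eq:derivative}, we find
\begin{align*}
 D_-\Phi(1)
 &\geq\int\bigl(2|S|^2-4\rho^4|S|+\rho^4-C\rho^{9/2}\bigr)\,d\mu\\
 &\geq\int\rho^4\bigl(1-2\rho^4-C\rho^{1/2}\bigr)\,d\mu .
\end{align*}
This is nonnegative for large \(t\), because \(\rho\leq C\eps(t)\).
\end{proof}

\section{Area, volume, and the diameter estimate}\label{sec:diameter}

Proposition~\ref{prop:monotone} limits the growth of the volume. To turn this
into a diameter bound, we need a lower bound for the areas of the fibers.

\subsection{The least area of a nontrivial surface}

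Let \(a(t)\) be the least \(g(t)\)-mass of an integral two-cycle that is
nonzero in \(H_2(M;\ZZ)\). By the compactness and regularity theorems for
integral currents \cite{Federer}, the minimum is attained by a smooth, closed,
embedded, oriented surface, a priori with multiplicities. Some component is
homologically nontrivial, so the minimizer \(\Sigma_t\) is connected and has
multiplicity one. It is a two-sided stable minimal surface. It is not a sphere,
since \(\pi_2(M)=0\). The following computation is Hamilton's
\cite[Section~12]{Hamilton}.

\begin{lemma}[Monotonicity of the least area]\label{lem:area}
The function \(a(t)\) is nondecreasing.
\end{lemma}

\begin{proof}
The function \(a\) is continuous, and \(a(\tau)\leq\area_{g(\tau)}(\Sigma_t)\)
with equality at \(\tau=t\). By \eqref{eq:gauss} with \(H=0\),
\[
 D_-a(t)\geq-\int_{\Sigma_t}\bigl(R-\Ric(\nu,\nu)\bigr)
 =-4\pi\chi(\Sigma_t)-\int_{\Sigma_t}\bigl(\Ric(\nu,\nu)+|\II|^2\bigr).
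\]
Here \(\chi(\Sigma_t)\leq0\). The last integral is nonpositive by the stability
inequality for the constant function.
\end{proof}

\subsection{The diameter estimate}

\begin{theorem}[Diameter bound]\label{thm:diameter}
Every immortal Ricci flow on \(M=\Gamma\backslash G\) satisfies
\(\diam(M,g(t))=O(\sqrt t)\).
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:bamler}(1), we may assume that the flow has torus
models. Take \(T\) so large that Lemma~\ref{lem:fiber} and
Proposition~\ref{prop:monotone} apply from time \(T\) on. Choose \(D\geq1\)
with \(\diam(M,g(T))\leq D\sqrt T\).

Consider any \(t>T\) at which \(\diam(M,g(t))>D\sqrt t\). Let \(t_0\) be the
last time in \([T,t]\) at which \(\diam(M,g(t_0))=D\sqrt{t_0}\). All times in
\([t_0,t]\) are long. At time \(t_0\), the curvature bound and
Lemma~\ref{lem:fiber}(1) give \(R-t_0^{-3}\rho^4\geq-C/t_0\). Hence
\(\Phi\geq\Phi(t_0)\geq-Ct_0\) on \([t_0,t]\). Taking \(f\) constant in
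\eqref{eq:lambda}, we obtain, for \(\tau\in[t_0,t]\),
\[
 \frac{V'(\tau)}{V(\tau)}=-\frac1{V(\tau)}\int_MR\,dV
 \leq-\lambda_*(\tau)\leq\frac1{2\tau}+\frac{Ct_0}{\tau^2}.
\]
Integration gives
\begin{equation}\label{eq:volume}
 \frac{V(t)}{\sqrt t}\leq C\,\frac{V(t_0)}{\sqrt{t_0}}.
\end{equation}

At time \(t_0\), the sectional curvatures are at least \(-C/t_0\), and every
point is within distance \(D\sqrt{t_0}\) of the minimal surface
\(\Sigma_{t_0}\). The Heintze--Karcher comparison \cite{HK} bounds the
Jacobian of its normal exponential map by \(\cosh^2(CD)\) along minimizing
normal geodesics. Thus
\begin{equation}\label{eq:HK}
 V(t_0)\leq2D\cosh^2(CD)\,\sqrt{t_0}\;a(t_0).
\end{equation}

At time \(t\), each fiber of the torus model is homologically nontrivial, so
its \(g(t)\)-area is at least \(a(t)\). The coarea formula and \eqref{eq:r}
give \(V(t)\geq\frac12L(t)\sqrt t\,a(t)\). Combining this with
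\eqref{eq:volume}, Lemma~\ref{lem:area} and \eqref{eq:HK}, we get
\[
 L(t)\leq\frac{2V(t)}{\sqrt t\,a(t)}
 \leq\frac{CV(t_0)}{\sqrt{t_0}\,a(t_0)}\leq CD\cosh^2(CD).
\]
The right side is independent of \(t\), so \eqref{eq:diam-L} completes the
proof.
\end{proof}

\section{The Euclidean and Sol limits}\label{sec:limits}

By Theorem~\ref{thm:diameter}, the conclusions of
Proposition~\ref{prop:blowdown} now hold for every immortal flow on \(M\). It
remains to obtain the exponential rate in the Euclidean case and the circle
limit in the Sol case.

\subsection{The Euclidean case}

\begin{proposition}[Exponential convergence]\label{prop:flat}
If \(G=\RR^3\), then \(g(t)\) converges to a flat metric exponentially fast in
every \(C^m\)-norm.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:diameter} and Proposition~\ref{prop:bamler}(2), \(g(t)\)
converges to a flat metric. In particular, its diameter stays bounded and its
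volume stays away from zero. By \eqref{eq:shi} and Cheeger--Gromov compactness,
there are times \(t_j\to\infty\) and diffeomorphisms \(\phi_j\) such that
\(\phi_j^*g(t_j)\) converges smoothly to a flat metric.
Proposition~\ref{prop:gik}, applied for one large \(j\), gives
\(|\Rm_{g(t)}|\leq Ce^{-ct}\) with \(c>0\). Shi's estimates on \([t-1,t]\) then
give \(|\nabla^k\Rm|\leq C_ke^{-ct}\) for all \(k\). Integrating
\(\partial_tg=-2\Ric\) and its derivatives with respect to a fixed connection
proves the claim, by induction on \(m\).
\end{proof}

\subsection{The Sol case}

Let \(G=\Sol\). The monodromy \(B\in\operatorname{SL}(2,\ZZ)\) of a torus
fibration of \(M\) satisfies \(|\Tr B|>2\) \cite[Theorem~5.5]{Scott}. Hence
\(b_1(M)=1\), and the surjection \(\pi_1(M)\to\ZZ\) is unique up to sign. It
follows that \(\Tr B\) does not depend on the fibration. Define \(\ell>0\) by
\[
 2\cosh(\ell/2)=|\Tr B| .
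\]

\begin{proposition}[The circle limit]\label{prop:sol}
If \(G=\Sol\), then \((M,t^{-1}g(t))\) Gromov--Hausdorff converges to the
circle of length \(\ell\).
\end{proposition}

\begin{proof}
The flow has torus models, and their diameters and base lengths \(L(t)\) are
bounded by Theorem~\ref{thm:diameter}. Their fibers have diameter \(o(1)\), so
it suffices to show that \(L(t)\to\ell\). We use the notation of
Subsection~\ref{subsec:invariant}.

The Sol soliton at \(\tau=1\) has Ricci eigenvalues \(0,0,-\frac12\). By
Proposition~\ref{prop:blowdown} and the diameter bound, the Ricci eigenvalues
of \(h_t\) converge to these numbers uniformly on \(M\). With \(H=\Tr A\),
which is a periodic function of \(r\), the Ricci tensor of \(h_t\) is
\begin{gather*}
 \Ric(\partial_r,\partial_r)=-H'-|A|^2,\qquad\Ric(\partial_r,e_i)=0,\\
 \bigl(\Ric(e_i,e_j)\bigr)=-A'-HA .
\end{gather*}
So \(\partial_r\) is an eigenvector. By continuity, its eigenvalue is either
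\(o(1)\) everywhere or \(-\frac12+o(1)\) everywhere. In the first case, at a
critical point of \(H\) we would have \(A=o(1)\) and \(R=-H^2-|A|^2=o(1)\).
This contradicts \(R=-\frac12+o(1)\). Therefore
\[
 H'+|A|^2=\tfrac12+o(1),\qquad A'+HA=o(1).
\]
Taking the trace of the second equation at the extrema of \(H\) shows that
\(H=o(1)\). Then \(A'=o(1)\) and \(|A|^2=\frac12+o(1)\). After a constant
rotation of the frame, we thus have
\[
 A=\operatorname{diag}\bigl(\tfrac12,-\tfrac12\bigr)+o(1)
 \qquad\text{on }[0,L].
\]
The solution operator of \(X'=AX\) over \([0,L]\) is consequently
\(U=\operatorname{diag}(e^{L/2},e^{-L/2})+o(1)\).

The deck transformation carries the fiber \(r=0\) isometrically to the fiber
\(r=L\). In the frames \(e_i\), its differential is a rotation \(Q\) with
\(QA(0)Q^{-1}=A(L)\). This forces \(Q=\pm I+o(1)\). In the coordinates of
\(\TT^2\), the same differential is the monodromy, which is therefore conjugate
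to \(U^{-1}Q\). Taking traces gives \(|\Tr B|=2\cosh(L/2)+o(1)\), so
\(L(t)\to\ell\).
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We finally pass from lattice quotients to an arbitrary manifold of one of the
three types.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(G\) be the model geometry of \(M\), and realize \(\pi_1(M)\) as a group
of isometries of \(G\). The left translations in \(\pi_1(M)\) form a normal
subgroup \(\Gamma\) of finite index \cite[Section~4]{Scott}. Thus
\(\widehat M=\Gamma\backslash G\) is a regular cover of \(M\), with a finite
deck group \(\Lambda\). The preceding sections apply to the lifted flow
\(\widehat g(t)\).

The two flows have the same lift to the universal cover. Hence
Theorem~\ref{thm:diameter} and Proposition~\ref{prop:blowdown} give all three
soliton limits. In types \(\RR^3\) and \(\Nil\), they also show that
\((\widehat M,t^{-1}\widehat g(t))\) converges to a point, and so does its
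quotient \((M,t^{-1}g(t))\). In type \(\RR^3\), the flat limit in
Proposition~\ref{prop:flat} is \(\Lambda\)-invariant. It descends to \(M\),
together with the exponential estimates. This proves (1) and (2).

In type \(\Sol\), the spaces \((\widehat M,t^{-1}\widehat g(t))\) converge to a
circle of length \(\ell\), by Proposition~\ref{prop:sol}. Given
\(t_j\to\infty\), the Arzel\`a--Ascoli argument provides a subsequence along
which the action of \(\Lambda\) converges to an isometric action on this
circle. The quotient distance \(\min_{\sigma\in\Lambda}d(x,\sigma y)\) passes
to the limit. So, along the subsequence, \((M,t_j^{-1}g(t_j))\) converges to
the quotient of the circle by a subgroup of \(\operatorname O(2)\) of some
order \(n\leq|\Lambda|\). This quotient is a circle or an interval of length
\(\ell/n\). There are only finitely many such spaces, and the path
\(t\mapsto(M,t^{-1}g(t))\) approaches this finite set as \(t\to\infty\). Since
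the path is Gromov--Hausdorff continuous, it converges to one of them. This
proves (3).
\end{proof}

\end{document}
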